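\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=*,widest=iii}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{xA}{Theorem A}
\newtheorem*{xB}{Theorem B}
\newtheorem*{xC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{Haagerup property and sharply weak mixing actions\\ via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Danilenko, a non-compact locally compact second countable group has the Haagerup property exactly when it has a free, sharply weak mixing, 0-type action that preserves an infinite measure and admits a F{\o}lner sequence. The sequence can be taken either exhausting or made of sets of measure one. A short proof of this theorem is given. The invariant measure is an increasing limit of finite measures that are almost invariant in total variation. This one estimate yields the invariance, the exhausting F{\o}lner sequence and, by the pigeonhole principle, the conservativeness. The same argument proves Danilenko's companion characterization of Kazhdan pairs.
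\end{abstract}

\section{Introduction}

We fix a locally compact second countable group $G$ that is not compact. A continuous unitary representation $V$ of $G$ in a separable Hilbert space has \emph{almost invariant vectors} if there are unit vectors $\xi_n$ with $\|V(g)\xi_n-\xi_n\|\to0$ uniformly on compact subsets of $G$. The group has the \emph{Haagerup property} if some such $V$ has all its matrix coefficients vanishing at infinity. The standard reference is \cite{CCJJV}, where Jolissaint proved the following analogue of the Connes--Weiss theorem \cite{CW}.

\begin{xA}[{\cite[Theorem~2.2.2]{CCJJV}}]
$G$ has the Haagerup property if and only if some mixing measure preserving $G$-action $S$ on a standard probability space $(Y,\gamma)$ has an asymptotically invariant sequence of sets of measure $1/2$.
\end{xA}

Here $(B_n)$ is \emph{asymptotically invariant} if $\gamma(S_gB_n\triangle B_n)\to0$ uniformly on compact subsets of $G$. Delabie, Jolissaint and Zumbrunnen \cite{DJZ} found a version of Theorem~A for infinite measures, without any assertion of ergodicity. Danilenko strengthened it as follows, and our aim is a short proof of his result.

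\begin{xB}[{\cite[Theorem~B]{Da1}}]
These three conditions are equivalent.
\begin{enumerate}
\item $G$ has the Haagerup property.
\item Some free, sharply weak mixing (in particular, conservative), 0-type measure preserving $G$-action on an infinite $\sigma$-finite standard measure space has an exhausting F{\o}lner sequence.
\item Some action with the same properties has a F{\o}lner sequence of sets of measure $1$.
\end{enumerate}
\end{xB}

A measure preserving action $T$ on $(X,\mu)$ is of \emph{0-type} if $\mu(T_gA\cap B)\to0$ as $g\to\infty$ whenever $A$ and $B$ have finite measure. Sets $A_n$ of positive finite measure form a \emph{F{\o}lner sequence} if $\mu(T_gA_n\triangle A_n)/\mu(A_n)\to0$ uniformly on compact subsets of $G$. The sequence is \emph{exhausting} if it increases to $X$. The remaining terms are defined in \S\ref{sec2}.

The action in \cite{Da1} is a restricted infinite power, in the sense of Moore and Hill \cite{Hi}, of the action in Theorem~A. Its conservativeness is obtained there from approximating partitions, an exhaustion argument on each atom, a further choice of subsequence and an approximation criterion. For sharp weak mixing, Hellinger distances and Hill's theorems are used to pass to an equivalent product measure, to which the theory of IDPFT systems \cite{DL} applies. Condition (iii) requires an auxiliary action and a diagonal argument.

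We keep the restricted power and dispense with all these steps. Its measure is the increasing limit of measures $\mu_n$ of mass $2^n$. We arrange that $3^n$ widely separated elements of $G$, fixed in advance, move $\mu_n$ by at most $2^{-n}$. Then $\mu_n$ has no room for the corresponding translates of a set of positive measure to be disjoint, and this is conservativeness. Sharp weak mixing follows from Kolmogorov's 0-1 law applied to the $\mu_n$ themselves, and the sets in (iii) are given by a formula. Apart from textbook probability, we use only Theorem~A and the Hopf decomposition, both of which are also used in \cite{Da1}.

The same argument applies to property (T). Let $H$ be a non-compact closed subgroup of $G$. The pair $H\subset G$ has \emph{property (T)} if every unitary representation of $G$ with almost invariant vectors has a non-zero $H$-invariant vector. The second main result of \cite{Da1}, which refines a theorem of Jolissaint \cite{Jo2}, is the following.

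\begin{xC}[{\cite[Theorem~D]{Da1}}]
Consider measure preserving $G$-actions on infinite $\sigma$-finite standard measure spaces.
\begin{enumerate}
\item If $H\subset G$ has property (T), then each such action with a F{\o}lner sequence has an $H$-invariant set of positive finite measure.
\item If $H\subset G$ does not have property (T), then some such action has an exhausting F{\o}lner sequence and a weakly mixing restriction to $H$.
\end{enumerate}
\end{xC}

Several of our ingredients are borrowed. The construction and the proof of 0-type go back to \cite{DJZ} and \cite{Da1}, and our F{\o}lner sets of measure $1$ are modelled on the rectangles in \cite{DJZ}. Lemma~\ref{lem:sw} is a form of the Schmidt--Walters theorem \cite{SW}, close to \cite[Theorem~7.14]{AIM} and proved much like \cite[Proposition~1.6]{Da2}. The idea of combining that theorem with a 0-1 law is used in \cite{DL} and \cite{Da1}. Recurrence along the differences of a widely separated sequence appears in \cite[Lemma~7.15]{AIM} and \cite[Proposition~1.5]{Da2}, under a condition on Radon--Nikodym derivatives. The main simplification here is to obtain such recurrence from the estimate \eqref{eq:key} by Poincar\'e's counting argument. A different route, through skew products over Gaussian actions \cite{AIM,MV}, gives weakly mixing 0-type examples for Haagerup groups that contain a discrete copy of $\mathbb Z$ \cite{DZ}.

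Section~\ref{sec2} contains the definitions, the construction and the 0-1 law. Theorem~B is proved in Section~\ref{sec3} and Theorem~C in Section~\ref{sec4}.

\section{Definitions and preliminaries}\label{sec2}

\subsection*{Nonsingular and measure preserving actions}

All actions are Borel actions on standard $\sigma$-finite measure spaces, all sets are Borel, and null sets are ignored. A set that is invariant mod~$0$ under each group element agrees mod~$0$ with a strictly invariant set (see \cite[\S2]{AP}), so we do not distinguish the two notions.

\begin{definition}
A nonsingular $G$-action $R$ on $(Z,\kappa)$ is
\begin{enumerate}
\item \emph{free} if almost every point has trivial stabilizer;
\item \emph{totally dissipative} if, mod $0$, the stabilizers are compact and some Borel set meets each orbit exactly once;
\item \emph{conservative} if it is not totally dissipative on any non-null invariant set;
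\item \emph{weakly mixing} if its product with every ergodic probability preserving $G$-action is ergodic;
\item \emph{sharply weak mixing} if it is ergodic and conservative, and its product with every ergodic conservative nonsingular $G$-action is ergodic or totally dissipative.
\end{enumerate}
\end{definition}

The \emph{return set} of $F\subset Z$ is
\[
N(F):=\{g\in G\mid \kappa(F\cap R_g^{-1}F)>0\}.
\]
We use the Hopf decomposition in the following form.

\begin{fact}[{\cite[Theorems A, B$'$ and C]{AP}}]\label{fact:hopf}
There is an invariant set $\mathcal C\subset Z$ such that $R$ is conservative on $\mathcal C$ and totally dissipative off $\mathcal C$. A nonsingular action is conservative if and only if no non-null set has a relatively compact return set.
\end{fact}

Let $S$ be a measure preserving $G$-action on a probability space $(Y,\gamma)$. It is \emph{mixing along} a sequence $(g_k)$ if $\gamma(S_{g_k}A\cap B)\to\gamma(A)\gamma(B)$ for all $A,B\subset Y$. Its finite Cartesian powers are then mixing along $(g_k)$ too. It is \emph{mixing} if it is mixing along every sequence that tends to infinity.

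\begin{definition}
An invariant set $E$ of a nonsingular $G$-action is \emph{$S$-recurrent} if the return set of every non-null $F\subset E$ contains a sequence along which $S$ is mixing.
\end{definition}

\begin{lemma}\label{lem:sw}
Let $R$ be a nonsingular $G$-action on $(Z,\kappa)$. Every $S$-recurrent invariant set $E$ of $S\times R$ has the form $Y\times E'$ with $E'\subset Z$.
\end{lemma}

\begin{proof}
Put $E_z:=\{y\mid (y,z)\in E\}$, and suppose that $0<\gamma(E_z)<1$ for a non-null set of $z$. For $C\subset Y$, put $\delta_C:=\gamma(C)(1-\gamma(C))/2$. The measure algebra of $Y$, with the metric $\gamma(A\triangle B)$, is separable. So its non-trivial elements are covered by countably many open balls with centre $C$ and radius $\delta_C>0$. Hence for some such $C$ the set
\[
P:=\{z\in Z\mid\gamma(E_z\triangle C)<\delta_C\}
\]
is non-null. Since $\delta_C<\gamma(C)$, the set $F:=E\cap(Y\times P)$ is non-null as well.

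Let $g\in N(F)$. Then $P\cap R_g^{-1}P$ is non-null, and $E_{R_gz}=S_gE_z$ for a.e.\ $z$ because $E$ is invariant. Choosing such a $z$ in $P\cap R_g^{-1}P$, we get
\[
\gamma(S_gC\triangle C)\le\gamma(S_gC\triangle S_gE_z)+\gamma(E_{R_gz}\triangle C)<2\delta_C.
\]
But $\gamma(S_{g_k}C\triangle C)\to4\delta_C$ whenever $S$ is mixing along $(g_k)$. So $N(F)$ contains no such sequence, a contradiction.
\end{proof}

\subsection*{Restricted infinite powers}

Suppose that $S$ has an asymptotically invariant sequence of sets of measure $1/2$. Let $K_1\subset K_2\subset\cdots$ be any \emph{cofinal} sequence of compact subsets of $G$, meaning that every compact set lies in one of them. After passing to a subsequence, we have sets $B_n\subset Y$ with
\begin{equation}\label{eq:B}
\gamma(B_n)=1/2\qquad\text{and}\qquad\gamma(S_gB_n\triangle B_n)\le4^{-n}\quad\text{for all }g\in K_n.
\end{equation}
Let $\beta_n$ be the probability measure on $Y$ obtained by restricting $2\gamma$ to $B_n$. On $X:=Y^{\mathbb N}$ consider the diagonal action $T_g:=S_g\times S_g\times\cdots$, and put
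\begin{align*}
\mu_n&:=(2\gamma)^{\otimes n}\otimes\beta_{n+1}\otimes\beta_{n+2}\otimes\cdots,\\
A_n&:=Y^n\times B_{n+1}\times B_{n+2}\times\cdots,\\
D_n&:=(B_n)^n\times B_{n+1}\times B_{n+2}\times\cdots.
\end{align*}
The measure $\mu_n$ has mass $2^n$ and is the restriction of $\mu_{n+1}$ to $A_n$. Hence the $\mu_n$ increase to an infinite $\sigma$-finite measure $\mu$, whose restriction to $A_n$ is $\mu_n$. The sets $A_n$ increase to $X$ mod~$0$. (For exact equality, add the null set $X\setminus\bigcup_nA_n$ to each of them.) We call $(X,\mu,T)$ the \emph{restricted power} of $S$.

\begin{lemma}\label{lem:key}
For all $g\in K_n$ and $E\subset X$,
\begin{equation}\label{eq:key}
|\mu_n(T_gE)-\mu_n(E)|\le2^{-n}.
\end{equation}
Moreover, $T$ preserves $\mu$, both $(A_n)$ and $(D_n)$ are F{\o}lner sequences, and $\mu(D_n)=1$.
\end{lemma}

\begin{proof}
The total variation distance $\sup_E|\alpha(E)-\alpha'(E)|$ between two product probability measures is at most the sum of the distances between their factors, as one sees by coupling the coordinates independently. Now $S_g$ preserves $\gamma$, and for $j>n$ it moves $\beta_j$ by the distance $\gamma(S_gB_j\triangle B_j)\le4^{-j}$. So the left side of \eqref{eq:key} is at most $2^n\sum_{j>n}4^{-j}<2^{-n}$.

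Letting $n\to\infty$ in \eqref{eq:key} shows that $T$ preserves $\mu$. Taking $E=A_n$ gives $\mu(A_n\setminus T_gA_n)\le2^{-n}$ for $g\in K_n$. Finally, the restriction of $\mu$ to $D_n$ is the probability measure $\beta_n^{\otimes n}\otimes\beta_{n+1}\otimes\cdots$, so for $g\in K_n$,
\[
\mu(D_n\setminus T_gD_n)\le n4^{-n}+\sum_{j>n}4^{-j}\le(n+1)4^{-n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:01}
Let $R$ be an ergodic nonsingular $G$-action on $(Z,\kappa)$. Every $S$-recurrent invariant set $E$ of $T\times R$ is null or conull.
\end{proposition}

\begin{proof}
For each $n$ we have $\mu=(2\gamma)^{\otimes n}\otimes\mu'$, where $\mu'$ is a $\sigma$-finite measure on the coordinates after the $n$-th. It is invariant under the diagonal action because $\mu$ is. Thus $T\times R$ is the product of the $n$-th Cartesian power of $S$ with a nonsingular action. By Lemma~\ref{lem:sw}, $E$ does not depend, mod~$0$, on the first $n$ coordinates.

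It follows that for a.e.\ $z$ the section $E_z\subset X$ is a tail event modulo $\mu$, and hence modulo each product probability measure $2^{-k}\mu_k$. By Kolmogorov's 0-1 law, $E_z$ is $\mu_k$-null or $\mu_k$-conull for each $k$. If $\mu(E_z)>0$, the second case holds for all large $k$, so $E_z$ is $\mu$-conull. Therefore $E=X\times Z'$ for some $Z'\subset Z$. The set $Z'$ is $R$-invariant, hence null or conull.
\end{proof}

\section{The Haagerup property}\label{sec3}

We begin with the recurrence property of restricted powers. For Theorem~B, only the case where $Z$ is a single point is needed.

\begin{proposition}\label{prop:pigeon}
Let $(h_i)_{i\ge1}$ be a sequence in $G$ with $h_1,\dots,h_{3^n}\in K_n$ for every $n$. Let $R$ be a measure preserving $G$-action on a probability space $(Z,\kappa)$. Then for every non-null $F\subset X\times Z$ and every $k$ there are $i>j>k$ with $h_j^{-1}h_i\in N(F)$.
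\end{proposition}

\begin{proof}
Put $\nu_n:=\mu_n\otimes\kappa$ and $F_i:=(T_{h_i}\times R_{h_i})F$. Integrating \eqref{eq:key} over $Z$ gives $\nu_n(F_i)\ge\nu_n(F)-2^{-n}$ for $i\le3^n$. If the assertion fails for some $k$, the sets $F_i$ with $i>k$ are pairwise disjoint mod~$0$. Then for all large $n$,
\[
2^n\ge\sum_{k<i\le3^n}\nu_n(F_i)\ge(3^n-k)\bigl(\nu_n(F)-2^{-n}\bigr).
\]
So $\nu_n(F)\to0$, whereas $\nu_n(F)$ increases to $(\mu\otimes\kappa)(F)>0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Under (ii) or (iii), the matrix coefficients of the Koopman representation vanish at infinity, and the normalized indicators of the F{\o}lner sets are almost invariant vectors. This gives (i).

Now assume (i). We construct one action that satisfies both (ii) and (iii). Take $S$ from Theorem~A. We may assume that $S$ is free, by multiplying it with a free mixing probability preserving action.\footnote{For example, let $G$ act by left translations on the Poisson point process in $G\times[0,1]$ whose intensity is left Haar measure times Lebesgue measure. This action is mixing because disjoint regions are independent. It is free because almost every configuration is non-empty and its points have distinct second coordinates.} Let $(L_n)$ be an increasing cofinal sequence of compact sets. Since $G$ is not compact, we can choose $h_i\notin\bigcup_{j<i}h_jL_i$ inductively. Put
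\begin{equation}\label{eq:K}
K_n:=L_n\cup\{h_1,\dots,h_{3^n}\},
\end{equation}
and let $(X,\mu,T)$ be the corresponding restricted power of $S$. Lemma~\ref{lem:key} provides the invariance of $\mu$ and both F{\o}lner sequences. The action $T$ is free, because an element that fixes a point of $X$ fixes its first coordinate.

\smallskip
\emph{$T$ is of 0-type.} For each $n$,
\[
\mu(T_gA_n\cap A_n)=\mu_n(T_gA_n)=2^n\prod_{j>n}2\gamma(S_gB_j\cap B_j).
\]
Every factor of the infinite product is at most $1$ and tends to $1/2$ as $g\to\infty$, since $S$ is mixing. So the product tends to $0$. For sets $A$ and $B$ of finite measure,
\[
\mu(T_gA\cap B)\le\mu(T_gA_n\cap A_n)+\mu(A\setminus A_n)+\mu(B\setminus A_n),
\]
and the last two terms are small when $n$ is large.

\smallskip
\emph{$T$ is conservative.} For $j<i$ we have $h_j^{-1}h_i\notin L_i$. By Proposition~\ref{prop:pigeon}, the return set of a non-null subset of $X$ therefore lies in no $L_k$. Now apply Fact~\ref{fact:hopf}.

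\smallskip
\emph{$T$ is sharply weak mixing.} Let $R$ be any ergodic nonsingular $G$-action, and let $\mathcal C$ be the conservative part of $T\times R$. By Fact~\ref{fact:hopf}, the return set of every non-null subset of $\mathcal C$ contains a sequence tending to infinity. Since $S$ is mixing, every invariant subset of $\mathcal C$ is $S$-recurrent, and hence null or conull by Proposition~\ref{prop:01}. So either $\mathcal C$ is null and $T\times R$ is totally dissipative, or $\mathcal C$ is conull and $T\times R$ is ergodic. Taking for $R$ the action on one point shows that the conservative action $T$ is itself ergodic.
\end{proof}

\section{Pairs of groups and property (T)}\label{sec4}

The role of Theorem~A is now played by the following lemma. Its proof is the Gaussian construction of Connes and Weiss \cite{CW}, as adapted to pairs in \cite{Jo2} and \cite{Da1}. For the standard facts on conditionally negative definite functions and Gaussian actions, see \cite[Appendices A and C]{BHV}.

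\begin{lemma}\label{lem:gauss}
Suppose that $H\subset G$ does not have property (T). Then there are a probability preserving $G$-action $S$ with an asymptotically invariant sequence of sets of measure $1/2$, and a sequence $(h_i)$ in $H$, such that $S$ is mixing along $(h_{j_k}^{-1}h_{i_k})_{k\ge1}$ whenever $i_k>j_k>k$ for all $k$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.2]{Jo1}, some continuous conditionally negative definite function $\psi\colon G\to[0,\infty)$ with $\psi(e)=0$ is unbounded on $H$. The function $\sqrt\psi$ is symmetric and subadditive. We can therefore choose $h_i\in H$ inductively so that $\psi(h_j^{-1}h_i)\ge i$ for all $j<i$.

By Schoenberg's theorem, $e^{-\psi(g)/n}=\langle V_n(g)\xi_n,\xi_n\rangle$ for an orthogonal representation $V_n$ with a cyclic unit vector $\xi_n$. Let $S$ be the Gaussian action of $V:=\bigoplus_nV_n$, realized on a standard probability space $(Y,\gamma)$. If $\psi(g_k)\to\infty$, then $\psi(ag_kb)\to\infty$ for all $a,b\in G$, so $V(g_k)\to0$ weakly. The Koopman representation of $S$ on the real functions of mean zero is the sum of the symmetric tensor powers of $V$ of positive order. Hence $S$ is mixing along $(g_k)$. This applies to $g_k=h_{j_k}^{-1}h_{i_k}$.

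Finally, $\xi_n$ is a standard Gaussian variable on $Y$, and its correlation with its translate by $g$ is $e^{-\psi(g)/n}$. So the set $B_n:=\{\xi_n>0\}$ has measure $1/2$, and
\[
\gamma(S_gB_n\triangle B_n)=\pi^{-1}\arccos e^{-\psi(g)/n}\to0
\]
uniformly on compact subsets of $G$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) A F{\o}lner sequence gives almost invariant vectors for the Koopman representation, so there is a non-zero $H$-invariant $f\in L^2$. For small $t>0$, the $H$-invariant set $\{|f|>t\}$ has positive finite measure.

(ii) Take $S$ and $(h_i)$ from Lemma~\ref{lem:gauss}, define $K_n$ by \eqref{eq:K}, and let $(X,\mu,T)$ be the restricted power of $S$. By Lemma~\ref{lem:key}, $T$ preserves $\mu$ and has an exhausting F{\o}lner sequence.

The restriction $T|_H$ is the restricted power of $S|_H$ for the same sets $B_n$ and the compact sets $K_n\cap H$. So Propositions~\ref{prop:01} and~\ref{prop:pigeon} apply with $H$ in place of $G$. Let $R$ be an ergodic probability preserving $H$-action. By Proposition~\ref{prop:pigeon} and the choice of $(h_i)$, every invariant set of $T|_H\times R$ is $S|_H$-recurrent. By Proposition~\ref{prop:01}, it is null or conull. Thus $T|_H$ is weakly mixing.
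\end{proof}

\end{document}
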